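\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lg}{\mathscr L_g}
\DeclareMathOperator{\dv}{div}

\title{Yamabe systems and optimal partitions through the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clapp, Pistoia and Tavares proved that the least energy solutions of a competitive Yamabe system converge to a regular optimal partition as the competition becomes infinitely strong. Their theorem holds on closed manifolds of dimension at least $10$ that are not locally conformally flat, under a curvature condition in dimension $10$. We give a short self-contained proof.

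The main step is a Lipschitz bound that is uniform in the competition parameter. It follows from two applications of the maximum principle, with no blow-up argument, Liouville theorem or monotonicity formula. The energy estimates reduce to two radial computations, and the structure of the free boundary follows from a single blow-up lemma.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m\ge3$, with scalar curvature $S_g$ and Weyl tensor $W_g$. Put $\kappa_m:=\frac{m-2}{4(m-1)}$ and $2^*:=\frac{2m}{m-2}$. The Yamabe equation is
\begin{equation}\label{eq:y}
\Lg u:=-\Delta u+\kappa_mS_gu=|u|^{2^*-2}u .
\end{equation}
Throughout, $\Lg$ is assumed to be coercive. We write $|\cdot|_r$ for the norm of $L^r(M)$, and
\[
\|v\|^2:=\int_M(|\nabla v|^2+\kappa_mS_gv^2),\qquad J(v):=\tfrac12\|v\|^2-\tfrac1{2^*}|v|_{2^*}^{2^*}.
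\]
For a nonempty open set $\Omega\subset M$ let
\[
c_\Omega:=\inf\{J(v):\ 0\neq v\in H^1_0(\Omega),\ \|v\|^2=|v|_{2^*}^{2^*}\}.
\]
A minimizer is a \emph{least energy solution} of the Dirichlet problem for \eqref{eq:y} in $\Omega$. A family of $\ell$ pairwise disjoint nonempty open sets is an \emph{optimal $\ell$-partition} if it minimizes $\sum_ic_{\Omega_i}$ among all such families and each $c_{\Omega_i}$ is attained.

Clapp, Pistoia and Tavares \cite{cpt} obtained optimal partitions from the system
\begin{equation}\label{eq:s}
\Lg u_i=|u_i|^{2^*-2}u_i+\sum_{j\ne i}\lambda_{ij}\beta_{ij}|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}-2}u_i\quad\text{on }M,\qquad i=1,\dots,\ell,
\end{equation}
in which $\lambda_{ij}=\lambda_{ji}<0$, $\alpha_{ij}=\beta_{ji}>1$ and $\alpha_{ij}+\beta_{ij}=2^*$. Our purpose is to give a simpler proof of their two main theorems. Least energy fully nontrivial solutions are defined in Section \ref{sec:comp}.

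\begin{theorem}\label{thm:ex}
Suppose that either
\begin{itemize}
\item[$(A1)$] $m=3$, $(M,g)$ is not conformal to the round sphere, and all $\alpha_{ij}$ lie in $(2,4)$; or
\item[$(A2)$] $m\ge9$, $(M,g)$ is not locally conformally flat and, if $m=9$, all $\alpha_{ij}$ lie in $\big(\frac8{m-2},\frac{2(m-4)}{m-2}\big)$.
\end{itemize}
Then \eqref{eq:s} has a least energy fully nontrivial solution whose components are nonnegative and of class $C^2$. Under $(A1)$ they are positive.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ and suppose that
\begin{itemize}
\item[$(A3)$] $m\ge10$, $(M,g)$ is not locally conformally flat and, if $m=10$, $S_g^2<\frac5{28}|W_g|^2$ everywhere on $M$.
\end{itemize}
Put $\beta:=2^*/2$. Let $0>\lambda_n\to-\infty$, and let $u_n=(u_{n,1},\dots,u_{n,\ell})$ be a nonnegative least energy fully nontrivial solution of
\begin{equation}\label{eq:s0}
\Lg u_i=|u_i|^{2^*-2}u_i+\lambda_n\beta\sum_{j\ne i}|u_j|^\beta|u_i|^{\beta-2}u_i\quad\text{on }M,\qquad i=1,\dots,\ell.
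\end{equation}
Then there is $u=(u_1,\dots,u_\ell)$, with $u_i\geq0$ and $u_i\ne0$, such that the following hold along a subsequence, for every $\alpha\in(0,1)$. Here $\Omega_i:=\{u_i>0\}$ and $\Gamma:=M\smallsetminus\bigcup_i\Omega_i$.
\begin{itemize}
\item[$(i)$] $u_{n,i}\to u_i$ in $H^1(M)$ and in $C^{0,\alpha}(M)$, and $\lambda_n\int_Mu_{n,i}^\beta u_{n,j}^\beta\to0$ for $i\ne j$. Each $u_i$ is a least energy solution of the Dirichlet problem in $\Omega_i$.
\item[$(ii)$] The $u_{n,i}$ are bounded in $C^{0,1}(M)$. In particular, $u_i$ is Lipschitz.
\item[$(iii)$] The sets $\Omega_1,\dots,\Omega_\ell$ are connected and form an optimal $\ell$-partition.
\item[$(iv)$] $M=\bigcup_i\overline\Omega_i$, and $\Gamma$ is the disjoint union of a $C^{2,\alpha}$ hypersurface $\mathscr R$ and a closed set $\mathscr S$ of Hausdorff dimension at most $m-2$. Near each $p_0\in\mathscr R$, the two sides of $\mathscr R$ lie in two different sets $\Omega_i,\Omega_j$, and
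\[
\lim_{\Omega_i\ni p\to p_0}|\nabla u_i(p)|^2=\lim_{\Omega_j\ni p\to p_0}|\nabla u_j(p)|^2\ne0.
\]
If $p_0\in\mathscr S$, then $|\nabla u_i(p)|\to0$ as $p\to p_0$ in $M\smallsetminus\Gamma$, for every $i$.
\item[$(v)$] For $\ell=2$, the function $u_1-u_2$ is a sign-changing solution of \eqref{eq:y} on $M$, of least energy among all such solutions.
\end{itemize}
\end{theorem}

Since $(A3)$ implies $(A2)$, the two theorems combine as follows.

\begin{corollary}
Under $(A3)$ there is, for each $\ell\ge2$, an optimal $\ell$-partition with the properties in $(iii)$ and $(iv)$. There is also a least energy sign-changing solution of \eqref{eq:y} with exactly two nodal domains.
\end{corollary}

Theorem \ref{thm:main} is slightly stronger than its counterpart in \cite{cpt}, which gives uniform H\"older bounds and a $C^{1,\alpha}$ hypersurface. One point needs a correction. The version of \cite{cpt} posted in June 2021 asserts $u_i>0$ in Theorem \ref{thm:ex} also under $(A2)$, and assumes $u_{n,i}>0$ in Theorem \ref{thm:main}. In these dimensions the coupling is sublinear in $u_i$, and positivity is false for strong competition; see Remark \ref{rem:dead}. We therefore work with nonnegative solutions. Such dead cores are studied in \cite{gz,tvy}.

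The hardest part of Theorem \ref{thm:main} is the uniform regularity of $u_n$. The proof in \cite{cpt} follows \cite{nttv,sttz}. It combines a blow-up analysis with decay estimates, with Liouville theorems that rest on the Alt--Caffarelli--Friedman formula, and with Almgren's formula. A further argument then shows that the limit is Lipschitz. Uniform Lipschitz bounds were proved, with both monotonicity formulas, by Soave and Zilio \cite{sz1} and, for variable coefficients, by Dias and Tavares \cite{dt}. Those results are local, and \cite{dt} allows rougher coefficients than we do. However, they require $\beta\ge2$ and dimension at most $4$ and $3$ respectively, so they do not apply here.

We argue directly. With $\eps:=(\beta|\lambda_n|)^{-1/(2\beta)}$, the maximum principle on $M\times M$ gives
\[
u_{n,i}(x)\,u_{n,j}(y)\le C\,(\eps+d(x,y))^2,\qquad i\neq j.
\]
On the diagonal this says $u_{n,i}u_{n,j}\le C\eps^2$, and a Bernstein argument turns this into a gradient bound (Theorem \ref{thm:lip}). The proof works in every dimension and for every $\beta>1$. Doubling the variables is a classical device \cite{il}, and we use it on a manifold as in \cite{ac}. We have not found its application to the product of two competing components in the literature. In \cite{sz2} the order is the opposite one: pointwise decay estimates are deduced from the Lipschitz bound.

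The second difficulty is concentration. We exclude it by the strict inequalities and the induction on $\ell$ used in \cite{cpt}, which go back to Aubin's solution of the Yamabe problem in high dimensions. An explicit majorant of the energy (Lemma \ref{lem:F}; compare the maximization over rescalings in \cite{cs}) lets us treat the system and its limit together, without Palais--Smale sequences. To add a new set to a partition, we cut a small round hole in an old one and put a truncated bubble inside. The two costs are computed separately, and balancing them gives the constant $\frac5{567}$ that appears in \cite{rv,cpt}. A related identity between interaction and confinement energies is used in \cite{prv} for the Brezis--Nirenberg problem. For $m\geq11$, least energy sign-changing solutions were first found by Ammann and Humbert \cite{ah}.

For the free boundary the ideas are known ones, from Gromov--Schoen \cite{gs}, Caffarelli--Lin \cite{cl} and Tavares--Terracini \cite{tt}; see the survey \cite{ov}. Two facts shorten the argument. The limit is already known to be Lipschitz. Being a minimizer, it also satisfies the extremality inequalities of Conti, Terracini and Verzini \cite{ctv}, so the implicit function theorem replaces the boundary Harnack principle.

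No result on competitive systems or free boundaries is quoted in the proofs. Besides textbook elliptic theory and Riemannian geometry, we use the Brezis--Lieb lemma and three standard facts from the Yamabe problem, stated where they are needed: Aubin's inequality, conformal normal coordinates and, only for $(A1)$, Schoen's test function.

\section{Compactness for the system and for its limit}\label{sec:comp}

Let $\sigma_m$ be the best Sobolev constant of $\R^m$ and put $\Sigma:=\frac1m\sigma_m^{m/2}$. Aubin's inequality \cite[Theorem 2.3]{lp} states that for each $\eta>0$ there is $C_\eta$ with
\begin{equation}\label{eq:aubin}
\sigma_m|v|_{2^*}^2\le(1+\eta)\int_M|\nabla v|^2+C_\eta\int_Mv^2\qquad\text{for all }v\in H^1(M).
\end{equation}
For $u\in H^1(M)^\ell$ define
\[
a_i(u):=\|u_i\|^2,\qquad b_i(u):=|u_i|_{2^*}^{2^*}+\sum_{j\ne i}\lambda_{ij}\beta_{ij}\int_M|u_j|^{\alpha_{ij}}|u_i|^{\beta_{ij}}.
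\]
The solutions of \eqref{eq:s} are the critical points of the $C^1$ functional $\cJ:=\sum_i(\frac12a_i-\frac1{2^*}b_i)$, and $\partial_i\cJ(u)u_i=a_i(u)-b_i(u)$. Set
\[
\cN:=\{u:\ u_i\ne0\text{ and }a_i(u)=b_i(u)\text{ for all }i\},\qquad \hat c:=\inf_\cN\cJ .
\]
A \emph{least energy fully nontrivial solution} is a solution in $\cN$ at level $\hat c$. On $\cN$ we have $\cJ=\frac1m\sum_ia_i$. We also have $\|u_i\|^2\le|u_i|_{2^*}^{2^*}$ there, so $\|u_i\|$ is bounded below by a positive constant independent of the $\lambda_{ij}$.

For $I\subset\{1,\dots,\ell\}$, let $\hat c_I$ be the corresponding level for the system formed by the components with index in $I$, with $\hat c_\emptyset:=0$. The limit problem is
\[
c_k^*:=\inf_{u\in\cM_k}\sum_{i=1}^kJ(u_i),\qquad
\cM_k:=\{u\in H^1(M)^k:\ u_i\ne0,\ \|u_i\|^2=|u_i|_{2^*}^{2^*},\ u_iu_j=0\text{ for }i\ne j\},
\]
with $c_0^*:=0$. Since $\cM_\ell\subset\cN$, we have $\hat c\le c_\ell^*<\infty$.

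For $a,b>0$ let
\[
\Phi(a,b):=\max_{s>0}\Big(\frac{s^2a}2-\frac{s^{2^*}b}{2^*}\Big)=\frac1m\,a^{m/2}\,b^{1-m/2}.
\]
This function decreases in $b$, satisfies $\Phi(a,a)=a/m$, and
\begin{equation}\label{eq:Phi}
\Phi(a,b)=\frac a2-\frac b{2^*}+O\big((a-b)^2\big)\qquad\text{on compact subsets of }(0,\infty)^2 .
\end{equation}
Write $E(v):=\Phi(\|v\|^2,|v|_{2^*}^{2^*})$ for $v\ne0$. Rescaling each function shows that
\begin{equation}\label{eq:E}
c_k^*\le E(v_1)+\dots+E(v_k)\qquad\text{whenever }v_i\ne0\text{ and }v_iv_j=0\text{ for }i\neq j.
\end{equation}
The same kind of bound holds for the system.

\begin{lemma}\label{lem:F}
If $b_i(u)>0$ for all $i$, then $\hat c\le F(u):=\sum_i\Phi(a_i(u),b_i(u))$. Every minimizer of $\cJ$ on $\cN$ solves \eqref{eq:s}.
\end{lemma}

\begin{proof}
For $s\in[0,\infty)^\ell$ put $su:=(s_1u_1,\dots,s_\ell u_\ell)$. Young's inequality $2^*s_j^{\alpha_{ij}}s_i^{\beta_{ij}}\le\beta_{ji}s_j^{2^*}+\beta_{ij}s_i^{2^*}$ gives
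\[
\cJ(su)\le\sum_i\Big(\frac{s_i^2a_i(u)}2-\frac{s_i^{2^*}b_i(u)}{2^*}\Big)\le F(u).
\]
Hence $s\mapsto\cJ(su)$ tends to $-\infty$ at infinity and has a maximum point $s$. No $s_i$ vanishes, because raising $s_i$ from $0$ to a small $t$ increases $\cJ$ by at least $J(tu_i)>0$. So $su\in\cN$ and $\hat c\le F(u)$.

If $u\in\cN$ and $\cJ(u)=\hat c$, then $F(u)=\hat c$, so $u$ is a local minimum of $F$ in $H^1(M)^\ell$. By \eqref{eq:Phi}, $\cJ'(u)=F'(u)=0$.
\end{proof}

\begin{proposition}\label{prop:comp}
\begin{itemize}
\item[$(a)$] If $\hat c<\hat c_I+(\ell-|I|)\Sigma$ for every proper subset $I$ of $\{1,\dots,\ell\}$, then $\hat c$ is attained.
\item[$(b)$] Suppose that $c_\ell^*<c_k^*+(\ell-k)\Sigma$ for $0\le k<\ell$. Let $u_n$ be least energy fully nontrivial solutions of \eqref{eq:s0} with $\lambda_n\to-\infty$. Along a subsequence, $u_n$ converges in $H^1$ to a minimizer for $c_\ell^*$, and $\lambda_n\int_M|u_{n,i}u_{n,j}|^\beta\to0$ for $i\ne j$.
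\end{itemize}
\end{proposition}

\begin{proof}
In case $(a)$ let $u_n\in\cN$ be a minimizing sequence and put $c:=\hat c$. In case $(b)$ put $c:=c_\ell^*$. In both cases $\limsup\frac1m\sum_i\|u_{n,i}\|^2\le c$. Pass to a subsequence such that $u_n\to u$ weakly in $H^1$, strongly in $L^2$ and a.e., and such that the limits
\[
a_i^\infty:=\lim\|u_{n,i}-u_i\|^2,\qquad b_i^\infty:=\lim|u_{n,i}-u_i|_{2^*}^{2^*}
\]
exist. In case $(b)$, the identity $a_i(u_n)=b_i(u_n)$ gives $\int|u_{n,i}u_{n,j}|^\beta\le C/|\lambda_n|$. Thus $u_iu_j=0$, and $b_i(u)=|u_i|_{2^*}^{2^*}$ whatever the coupling constant. In both cases, the Brezis--Lieb lemma \cite{bl}, Fatou's lemma for the coupling terms, and \eqref{eq:aubin} yield
\[
a_i(u)+a_i^\infty\le b_i(u)+b_i^\infty,\qquad \sigma_m(b_i^\infty)^{2/2^*}\le a_i^\infty .
\]

Let $I$ be the set of indices with $a_i^\infty=0$ or $a_i^\infty>b_i^\infty$. If $i\notin I$, then $0<a_i^\infty\le b_i^\infty$, so $a_i^\infty\ge m\Sigma$. If $i\in I$, then $u_i\ne0$ and $a_i(u)\le b_i(u)$. Indeed, the inequality is strict when $a_i^\infty>b_i^\infty$, while $u_{n,i}\to u_i$ strongly when $a_i^\infty=0$.

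Deleting the components outside $I$ can only increase $b_i(u)$. By Lemma \ref{lem:F} or \eqref{eq:E}, it follows that $\frac1m\sum_{i\in I}a_i(u)\ge c_I$, where $c_I:=\hat c_I$ in case $(a)$ and $c_I:=c^*_{|I|}$ in case $(b)$. Therefore
\[
c\ge\frac1m\sum_i\big(a_i(u)+a_i^\infty\big)\ge c_I+(\ell-|I|)\Sigma+\frac1m\sum_{i\in I}a_i^\infty .
\]
By hypothesis $I=\{1,\dots,\ell\}$, and then every $a_i^\infty$ vanishes. So $u_n\to u$ strongly, which proves $(a)$.

In case $(b)$ we get $c_\ell^*\le\sum_iE(u_i)\le\frac1m\sum_ia_i(u)\le c_\ell^*$. This forces $\|u_i\|^2=|u_i|_{2^*}^{2^*}$, so $u$ is a minimizer in $\cM_\ell$. Letting $n\to\infty$ in $a_i(u_n)=b_i(u_n)$ gives the last assertion.
\end{proof}

The next lemma is the argument of Brezis and Kato \cite{bk}.

\begin{lemma}\label{lem:bdd}
Let $\mathcal K\subset H^1(M)$ be a set of nonnegative functions with $\Lg v\le v^{2^*-1}$ weakly. If $\mathcal K$ is relatively compact in $L^{2^*}(M)$, then it is bounded in $L^\infty(M)$.
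\end{lemma}

\begin{proof}
Let $\theta:=2^*/2$ and $w:=v\min\{v,T\}^{\theta-1}$. Test the inequality with $v\min\{v,T\}^{2\theta-2}$. The Sobolev and H\"older inequalities give, for any $K>0$,
\[
|w|_{2^*}^2\le C\int_M(1+v^{2^*-2})w^2\le C(1+K^{2^*-2})|v|_{2^*}^{2^*}+C\Big(\int_{\{v>K\}}v^{2^*}\Big)^{2/m}|w|_{2^*}^2 .
\]
By compactness, a single $K$ allows us to absorb the last term for all $v\in\mathcal K$. Letting $T\to\infty$, we find that the potentials $v^{2^*-2}$ are bounded in $L^{\theta m/2}(M)$. As $\theta>1$, the De Giorgi--Moser bound for subsolutions \cite[Theorem 4.1]{hl} applies.
\end{proof}

In particular, a nonnegative solution of \eqref{eq:s} is bounded. It is then $C^{1}$ by $L^p$ estimates, and $C^2$ by Schauder estimates.

\section{Test functions and least energy solutions}

\begin{lemma}\label{lem:test}
Let $\nu:=1$ under $(A1)$ and $\nu:=4$ under $(A2)$. There are $c>0$ and nonnegative functions $V_\delta\in H^1(M)$ such that, as $\delta\to0$, both $\|V_\delta\|^2$ and $|V_\delta|_{2^*}^{2^*}$ tend to $m\Sigma$, and
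\[
E(V_\delta)\le\Sigma-c\delta^\nu,\qquad\int_MV_\delta^{\alpha_{ij}}=o(\delta^\nu)\quad\text{for all }i\ne j.
\]
\end{lemma}

\begin{proof}
In both cases there is a family with the two stated limits, with $E(V_\delta)\le\Sigma-c\delta^\nu$, and with
\[
0\le V_\delta\le C\Big(\frac{\delta}{\delta^2+d(p,\cdot)^2}\Big)^{\frac{m-2}2}
\]
for some $p\in M$. Under $(A1)$ this is Schoen's test function, whose energy estimate follows from the positive mass theorem; see \cite{s} and \cite[Section 7]{lp}. Under $(A2)$ take $p$ with $W_g(p)\ne0$ and use Lemma \ref{lem:bubble} with $\rho$ fixed.

Let $\tau:=\frac{m-2}2\alpha_{ij}$. The pointwise bound gives $\int V_\delta^{\alpha_{ij}}\le C\delta^{\min\{\tau,m-\tau\}}|\log\delta|$, so it suffices to have $\nu<\tau<m-\nu$. For $m=3$ and $m=9$ this is the assumption on $\alpha_{ij}$. For $m\ge10$ it follows from $1<\alpha_{ij}<2^*-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
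We show by induction on $|I|\geq1$ that
\begin{equation}\label{eq:step}
\hat c_I<\hat c_{I\smallsetminus\{k\}}+\Sigma\qquad\text{for every }k\in I,
\end{equation}
and that $\hat c_I$ is attained at a nonnegative $C^2$ solution.

Let $u$ be such a solution for $I\smallsetminus\{k\}$ (the empty tuple if $|I|=1$), and adjoin $V_\delta$ as the $k$-th component. Since $u$ is bounded, the new coupling terms are $o(\delta^\nu)$. Lemma \ref{lem:F} gives
\[
\hat c_I\le\hat c_{I\smallsetminus\{k\}}+E(V_\delta)+o(\delta^\nu),
\]
and \eqref{eq:step} follows for small $\delta$. Together with the inductive hypothesis, \eqref{eq:step} gives the assumption of Proposition \ref{prop:comp}$(a)$ for the system indexed by $I$. Hence there is a minimizer, and we may replace its components by their absolute values. By Lemmas \ref{lem:F} and \ref{lem:bdd} it is a $C^2$ solution.

Under $(A1)$ all $\beta_{ij}$ exceed $2$. Then $u_i$ solves a linear equation with bounded potential, and the strong maximum principle gives $u_i>0$.
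\end{proof}

\section{Phase separation and the optimal partition}

We first describe the limit under the assumption that there is no concentration. For $u=(u_1,\dots,u_\ell)$, let $|u|$ be the pointwise Euclidean norm and put
\[
\hat u_i:=u_i-\sum_{j\ne i}u_j,\qquad P:=|u|^{2^*-2}-\kappa_mS_g .
\]

\begin{lemma}\label{lem:limit}
Let $\ell\geq2$, and suppose that $c_k^*<c_{k-1}^*+\Sigma$ for $1\le k\le\ell$. Let $u_n$ be nonnegative least energy fully nontrivial solutions of \eqref{eq:s0} with $\lambda_n\to-\infty$. Along a subsequence, $u_n$ is bounded in $C^{0,1}$ and converges in $H^1\cap C^{0,\alpha}$ to a minimizer $u$ for $c_\ell^*$, and $\lambda_n\int u_{n,i}^\beta u_{n,j}^\beta\to0$ for $i\neq j$. Moreover,
\begin{equation}\label{eq:ext}
-\Delta u_i\le Pu_i\quad\text{and}\quad-\Delta\hat u_i\ge P\hat u_i\qquad\text{weakly on }M,
\end{equation}
and, for every smooth vector field $X$,
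\begin{equation}\label{eq:dom}
\sum_i\int_M\Big(|\nabla u_i|^2\dv X-2\langle\nabla_{\nabla u_i}X,\nabla u_i\rangle+2Pu_i\,Xu_i\Big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{prop:comp}$(b)$ gives the convergence in $H^1$ and that of the coupling terms. Lemma \ref{lem:bdd} bounds $u_n$ in $L^\infty$. Theorem \ref{thm:lip} then bounds it in $C^{0,1}$, so it converges in every $C^{0,\alpha}$.

The first inequality in \eqref{eq:ext} is the limit of $\Lg u_{n,i}\le u_{n,i}^{2^*-1}$. To get \eqref{eq:dom}, multiply the $i$-th equation by $Xu_{n,i}$, add, and integrate by parts. The coupling contributes a multiple of $\lambda_n\sum_{i<j}\int u_{n,i}^\beta u_{n,j}^\beta\dv X$, which tends to $0$. The other terms converge because $u_n\to u$ in $H^1$ and uniformly.

For the second inequality in \eqref{eq:ext} we use the variation of \cite{ctv}. Let $\varphi\ge0$ be smooth and $t>0$ small, and set
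\[
v_i:=(\hat u_i+t\varphi)^+,\qquad v_j:=(u_j-t\varphi)^+\quad(j\ne i).
\]
These functions are nonzero, their pairwise products vanish, and $v_i-\sum_{j\ne i}v_j=\hat u_i+t\varphi$.

We claim that $\|v_j\|^2-|v_j|_{2^*}^{2^*}=O(t)$ for every $j$, including $j=i$. Let $A_t:=\{0<|u|\le t\max\varphi\}$. Testing $-\Delta u_j\le C$ with $\min\{u_j,t\max\varphi\}$ gives $\int_{A_t}|\nabla u|^2=O(t)$. On $A_t$ we have $|\nabla v_j|\le|\nabla u|+t|\nabla\varphi|$, and outside it $|\nabla v_j-\nabla u_j|\le t|\nabla\varphi|$ a.e. Also $|v_j-u_j|\le t\varphi$. So $\|v_j\|^2$ and $|v_j|_{2^*}^{2^*}$ both differ from $\|u_j\|^2=|u_j|_{2^*}^{2^*}$ by $O(t)$, as claimed.

Now \eqref{eq:E} and \eqref{eq:Phi} give
\[
J(\hat u_i)=c_\ell^*\le\sum_jE(v_j)=\sum_jJ(v_j)+O(t^2)=J(\hat u_i+t\varphi)+O(t^2).
\]
Hence $J'(\hat u_i)\varphi\ge0$. Since $|\hat u_i|=|u|$, this is the required inequality.
\end{proof}

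In $\Omega_i=\{u_i>0\}$ we have $\hat u_i=u_i$, so \eqref{eq:ext} shows that $u_i$ solves \eqref{eq:y} there. The next lemma provides the strict inequalities.

\begin{lemma}\label{lem:insert}
Let $m\ge10$, and let $u\in\cM_k$ be a nonnegative Lipschitz minimizer for $c_k^*$ such that $u_i$ solves \eqref{eq:y} in $\Omega_i$. Suppose that $W_g(p)\ne0$ at some $p\in\Omega_1$ and, if $m=10$, that $u_1(p)<\frac5{567}|W_g(p)|^2$. Then $c_{k+1}^*<c_k^*+\Sigma$.
\end{lemma}

\begin{proof}
We use the functions and constants of Appendix \ref{app:est}. Replace $u_1$ by the two functions $\zeta_\rho u_1$ and $V_{\delta,\rho}$. Their product vanishes, and they vanish outside $\Omega_1$ when $\rho$ is small. Choose $\rho$ by
\[
u_1(p)\rho^{m-2}=\mathfrak a_m\delta^{\frac{m-2}2}.
\]
Then $\rho\to0$ and $\delta/\rho\to0$ as $\delta\to0$, and the positive terms in Lemmas \ref{lem:bubble} and \ref{lem:hole} are equal to leading order. By \eqref{eq:E},
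\[
c_{k+1}^*\le c_k^*+\Sigma+\mathfrak a_m\mathfrak b_mu_1(p)\,\delta^{\frac{m-2}2}-\mathfrak d_m|W_g(p)|^2\delta^4+o(\delta^4).
\]
If $m\ge11$ the negative term dominates. If $m=10$, then $\mathfrak a_{10}=80^2$, $\mathfrak b_{10}=8|\mathbb S^9|$, $\kappa_{10}=\frac29$ and $\int_0^\infty r^{11}(1+r^2)^{-8}dr=\frac1{84}$. Therefore
\[
\frac{\mathfrak d_{10}}{\mathfrak a_{10}\mathfrak b_{10}}=\frac29\cdot\frac1{240}\cdot\frac{80^2}{8\cdot84}=\frac5{567},
\]
and the coefficient of $\delta^4$ is negative by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first prove by induction that $c_k^*<c_{k-1}^*+\Sigma$ for all $k\ge1$. The case $k=1$ is \eqref{eq:step} with $|I|=1$. Assume the inequalities up to $k$. We look for $u$ and $p$ as in Lemma \ref{lem:insert}.

If $k=1$, let $u_1$ be the minimizer from Theorem \ref{thm:ex}. It is positive by the strong maximum principle. For $m\ge11$, any $p$ with $W_g(p)\ne0$ will do. For $m=10$, let $p$ be a minimum point of $u_1$. The equation gives $u_1(p)^{1/2}\le\frac29S_g(p)$, so by $(A3)$
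\[
u_1(p)\le\tfrac4{81}S_g(p)^2<\tfrac5{567}|W_g(p)|^2.
\]

If $k\ge2$, Theorem \ref{thm:ex} and Lemma \ref{lem:limit}, applied to $k$ equations, provide a Lipschitz minimizer $u$. By Theorem \ref{thm:fb} the set $\bigcup_i\Omega_i$ is dense. For $m\ge11$ it therefore meets the open set $\{W_g\ne0\}$, and we relabel so that $\Omega_1$ does. For $m=10$, $(A3)$ gives $\min_M|W_g|>0$, and we take $p\in\Omega_1$ close to $\partial\Omega_1$, which is nonempty because $M$ is connected. This completes the induction.

Lemma \ref{lem:limit} now applies to the given sequence. It yields $(ii)$ and the convergence statements in $(i)$.

Since $(u_i-t)^+\to u_i$ in $H^1$ as $t\to0^+$, we have $u_i\in H_0^1(\Omega_i)$. Every family $\{\Theta_i\}$ of $\ell$ disjoint nonempty open sets satisfies $\sum_ic_{\Theta_i}\ge c_\ell^*$, whereas
\[
\sum_ic_{\Omega_i}\le\sum_iJ(u_i)=c_\ell^*.
\]
So the partition is optimal and $J(u_i)=c_{\Omega_i}$. Let $\Theta$ be a connected component of $\Omega_i$. Then $v:=u_i1_\Theta$ belongs to $H_0^1(\Theta)$, and testing the equation with it gives $\|v\|^2=|v|_{2^*}^{2^*}$. If $\Theta\ne\Omega_i$ we would get $J(v)<J(u_i)=c_{\Omega_i}$, which is impossible. This proves $(i)$ and $(iii)$.

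Statement $(iv)$ follows from Theorem \ref{thm:fb}. Indeed, near a point of $\mathscr R$ the set $\Gamma$ is a regular level set of $w=u_i-u_j$, which solves \eqref{eq:y}. This function is $C^{2,\alpha}$ because $|w|^{2^*-2}w$ is Lipschitz.

If $\ell=2$, then $\hat u_1=-\hat u_2$, so \eqref{eq:ext} shows that $u_1-u_2$ solves \eqref{eq:y} on $M$. For any sign-changing solution $w$ we have $(w^+,w^-)\in\cM_2$, and hence $J(w)\ge c_2^*=J(u_1-u_2)$. This is $(v)$.
\end{proof}

\begin{remark}\label{rem:dead}
The functions $u_{n,i}$ in Theorem \ref{thm:main} are not positive for large $n$. Take $j\ne i$ and a small closed ball $B\subset\Omega_j$ with centre $x$. On $B$, along the subsequence, $u_{n,j}\ge c>0$ and $u_{n,i}\to0$ uniformly. Since $\beta<2$, it follows that $\Delta u_{n,i}\ge u_{n,i}^{\beta-1}$ in $B$ for large $n$. For small $a>0$, the function $\psi:=a\,d(x,\cdot)^{2/(2-\beta)}$ satisfies $\Delta\psi\le\psi^{\beta-1}$ in $B$. By comparison $u_{n,i}\le\psi$ in $B$ for large $n$, so $u_{n,i}(x)=0$. Thus positivity cannot be claimed under $(A2)$ in Theorem \ref{thm:ex}. This is the mechanism described in \cite{tvy}.
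\end{remark}

\appendix

\section{Two energy estimates}\label{app:est}

Let $m\ge9$ and $p\in M$. By \cite[Theorem 5.1]{lp} there is a conformal metric $\tilde g=\phi^{2^*-2}g$, with $\phi(p)=1$, such that in its normal coordinates at $p$
\[
\det\tilde g=1+O(|x|^5),\qquad S_{\tilde g}=O(|x|^2),\qquad\Delta S_{\tilde g}(p)=-\tfrac16|W_g(p)|^2 .
\]
The map $v\mapsto v/\phi$ from $(M,g)$ to $(M,\tilde g)$ preserves $\|v\|$, $|v|_{2^*}$, the value $v(p)$ and the Yamabe equation. So we may assume that $g=\tilde g$. Put
\[
\mathfrak a_m:=[m(m-2)]^{\frac{m-2}4},\qquad U_\delta(x):=\mathfrak a_m\Big(\frac\delta{\delta^2+|x|^2}\Big)^{\frac{m-2}2},
\]
\[
\mathfrak b_m:=(m-2)|\mathbb S^{m-1}|,\qquad\mathfrak d_m:=\frac{\kappa_m}{24m}\int_{\R^m}|x|^2U_1^2\,dx .
\]
In $\R^m$ we have $-\Delta U_\delta=U_\delta^{2^*-1}$ and $\int U_\delta^{2^*}=m\Sigma$. Computing the flux at infinity gives $\int U_\delta^{2^*-1}=\mathfrak a_m\mathfrak b_m\delta^{(m-2)/2}$. Below, $\rho$ is at most a fixed small radius.

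\begin{lemma}\label{lem:bubble}
Let $h$ be the value of $U_\delta$ on $\{|x|=\rho\}$, and let $V_{\delta,\rho}:=(U_\delta-h)^+$, extended by zero. As $\delta/\rho\to0$, both $\|V_{\delta,\rho}\|^2$ and $|V_{\delta,\rho}|_{2^*}^{2^*}$ tend to $m\Sigma$, and
\[
E(V_{\delta,\rho})\le\Sigma+\big(\tfrac12\mathfrak a_m^2\mathfrak b_m+o(1)\big)(\delta/\rho)^{m-2}-\big(\mathfrak d_m|W_g(p)|^2+o(1)\big)\delta^4 .
\]
\end{lemma}

\begin{proof}
Write $V=V_{\delta,\rho}$ and
\[
\eta:=h\int_{B_\rho}U_\delta^{2^*-1}dx=(\mathfrak a_m^2\mathfrak b_m+o(1))(\delta/\rho)^{m-2}.
\]
Note that $\int_{|x|>\rho}U_\delta^{2^*}dx=O((\delta/\rho)^m)=o(\eta)$. Testing the equation of $U_\delta$ with $V$, and using the convexity of $t\mapsto t^{2^*}$, we get
\[
\int|\nabla V|^2dx=m\Sigma-\eta+o(\eta),\qquad m\Sigma\geq\int V^{2^*}dx\ge m\Sigma-2^*\eta+o(\eta).
\]
Since $V$ is radial, its Riemannian and Euclidean gradients have the same length. Passing to the Riemannian volume changes these integrals by $O(\delta^5)$. Taylor's formula for $S_g$, radial symmetry and dominated convergence give
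\[
\kappa_m\int_MS_gV^2=\kappa_m\frac{\Delta S_g(p)}{2m}\int|x|^2V^2dx+O(\delta^5)=-\big(2\mathfrak d_m|W_g(p)|^2+o(1)\big)\delta^4 .
\]
The claim follows from \eqref{eq:Phi}.
\end{proof}

\begin{lemma}\label{lem:hole}
Let $v\ge0$ be Lipschitz, with $\|v\|^2=|v|_{2^*}^{2^*}>0$, and suppose that it solves \eqref{eq:y} near $p$. Let $\zeta_\rho$ be $0$ on $B_\rho$, $1$ outside $B_{\sqrt\rho}$, and $\big(1-(\rho/|x|)^{m-2}\big)/\big(1-\rho^{(m-2)/2}\big)$ in between. As $\rho\to0$,
\[
E(\zeta_\rho v)=J(v)+\big(\tfrac12\mathfrak b_mv(p)^2+o(1)\big)\rho^{m-2}.
\]
\end{lemma}

\begin{proof}
Testing the equation with $(1-\zeta_\rho^2)v$ gives
\[
\|\zeta_\rho v\|^2=\|v\|^2+\int_Mv^2|\nabla\zeta_\rho|^2-\int_M(1-\zeta_\rho^2)v^{2^*}.
\]
Direct integration gives $\int|\nabla\zeta_\rho|^2=(\mathfrak b_m+o(1))\rho^{m-2}$ and $\int(1-\zeta_\rho)=O(\rho^{m-1})$. In particular $|\zeta_\rho v|_{2^*}^{2^*}=|v|_{2^*}^{2^*}+O(\rho^{m-1})$. Now apply \eqref{eq:Phi}.
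\end{proof}

\section{Uniform bounds in the Lipschitz norm}

In this appendix $(M,g)$ is any closed Riemannian manifold and $\beta>1$ is arbitrary. Let $f\in C^1(M\times[0,\infty))$ be smooth on $M\times(0,\infty)$, with $f(\cdot,0)=0$. We consider nonnegative $C^2$ solutions of
\begin{equation}\label{eq:gen}
\Delta u_i=\Lambda\,u_i^{\beta-1}\sum_{j\ne i}u_j^\beta-f(x,u_i)\quad\text{on }M,\qquad i=1,\dots,\ell .
\end{equation}
System \eqref{eq:s0} is the case $\Lambda=\beta|\lambda_n|$ and $f(x,s)=s^{2^*-1}-\kappa_mS_g(x)s$.

\begin{theorem}\label{thm:lip}
For each $K>0$ there is $C$, independent of $\Lambda>0$, such that every solution of \eqref{eq:gen} with $0\le u_i\le K$ for all $i$ satisfies $|\nabla u_i|\le C$ on $M$.
\end{theorem}

All constants below are independent of $\Lambda$ and $u$. Note that $|f(x,u_i)|\le Cu_i$. Put $\eps:=\Lambda^{-1/(2\beta)}$, so that $\Lambda\eps^{2\beta-2}=\eps^{-2}$. We shall fix a small $r_0\le\frac14$, less than half the injectivity radius. If $\eps>r_0$, then $\Delta u_i$ is bounded and the theorem is the usual gradient estimate. So we assume $\eps\le r_0$.

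\subsection{The product of two components}

\begin{lemma}\label{lem:prod}
If $r_0$ is small enough, there is $C_0\ge1$ such that $u_iu_j\le C_0\eps^2$ on $M$ for $i\ne j$.
\end{lemma}

\begin{proof}
The function $\omega(r):=\eps+r-r^2$ is increasing on $[0,r_0]$. It suffices to bound
\[
A:=\max_{d(x,y)\le r_0}\frac{u_i(x)u_j(y)}{\omega(d(x,y))^2}.
\]
Assume $A>0$, let $(x,y)$ be a maximum point, and put $r:=d(x,y)$. If $r=r_0$, then $A\le4K^2/r_0^2$. Two cases remain.

\smallskip
\emph{Case 1: $0<r<r_0$.} We show that this is impossible. Put $\psi:=2\log\omega$. The function $\log u_i(x)+\log u_j(y)-\psi(d(x,y))$ has a local maximum at our pair, so
\begin{equation}\label{eq:first}
|\nabla\log u_i(x)|=|\nabla\log u_j(y)|=\psi'(r).
\end{equation}
Let $e_1,\dots,e_m$ be a parallel orthonormal frame along the minimizing geodesic from $x$ to $y$, with $e_1$ its tangent. Consider the pairs of geodesics
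\[
\big(\exp_x(-se_1),\exp_y(se_1)\big)\qquad\text{and}\qquad\big(\exp_x(se_k),\exp_y(se_k)\big),\quad k\ge2 .
\]
The distance between the points of the first pair is $r+2s$. For $k\geq2$, the first and second variation formulas for length show that it is at most $r+Crs^2$ for small $s$. As $\psi$ is increasing, adding the $m$ second derivative tests gives
\[
\Delta\log u_i(x)+\Delta\log u_j(y)\le4\psi''(r)+Cr\psi'(r).
\]
Now $\Delta v/v=\Delta\log v+|\nabla\log v|^2$ and $4\psi''+2(\psi')^2=8\omega''/\omega$. By \eqref{eq:gen} and \eqref{eq:first},
\[
-C\le\frac{\Delta u_i(x)}{u_i(x)}+\frac{\Delta u_j(y)}{u_j(y)}\le\frac{-16+Cr}{\omega(r)}.
\]
These constants do not depend on $r_0$, and $\omega(r)\le2r_0$. So we reach a contradiction if $r_0$ is small.

\smallskip
\emph{Case 2: $r=0$.} Then $u_iu_j$ attains its maximum $A\eps^2$ at $x$. Moving only one of the two points gives
\[
u_i(x')\le u_i(x)\big(1+d(x,x')/\eps\big)^2\qquad\text{for }x'\text{ near }x.
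\]
Hence $|\nabla\log u_i(x)|\le2/\eps$, and the same holds for $u_j$. Therefore, at $x$,
\[
0\ge\Delta\log(u_iu_j)\ge\Lambda\big(u_i^{\beta-2}u_j^\beta+u_j^{\beta-2}u_i^\beta\big)-C-\frac8{\eps^2}
\ge2\Lambda(u_iu_j)^{\beta-1}-\frac C{\eps^2}=\frac{2A^{\beta-1}-C}{\eps^2}.
\]
This bounds $A$.
\end{proof}

\subsection{The gradient bound}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Let $\bar u:=\sum_ju_j$. By Lemma \ref{lem:prod}, $\Lambda u_i^{\beta-1}u_j^\beta\le C\eps^{-2}u_j$. Hence $|\Delta u_i|\le C\eps^{-2}\bar u$ for every $i$, and so $|\Delta\bar u|\le C\eps^{-2}\bar u$. Harnack's inequality gives $\sup_{B_\eps(x)}\bar u\le C\bar u(x)$. The interior gradient estimate in $B_\eps(x)$ then gives
\begin{equation}\label{eq:small}
|\nabla u_i|\le C\bar u/\eps\qquad\text{on }M.
\end{equation}
This is the desired bound wherever $\bar u\le C\eps$. It remains to treat the region where one component is large.

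Let $L:=\max_j\max_M|\nabla u_j|=|\nabla u_i(x_0)|$. We may assume $L\ge4K^2$. Fix $t$ by $t^2=4\beta\ell^2C_0$. If $\bar u(x_0)\le\ell t\eps$, then \eqref{eq:small} bounds $L$. Otherwise $x_0\in G:=\{u_k>t\eps\}$ for some $k$. By Lemma \ref{lem:prod},
\[
z:=\sum_{j\ne k}u_j\le\frac{\ell C_0\eps}t\le t\eps\qquad\text{on }\overline G .
\]
In particular, $u_k$ is the largest component on $\overline G$. Let $x_1$ be a maximum point on $\overline G$ of
\[
\Psi:=|\nabla u_i|+\frac{\beta\ell L}{t\eps}\,z+u_i^2 .
\]
Each of the last two terms is at most $L/4$, and $\Psi(x_0)\geq L$. Hence $|\nabla u_i(x_1)|\ge L/2$. If $x_1\in\partial G$, then $\bar u(x_1)\le2t\eps$, and \eqref{eq:small} bounds $L$.

Suppose that $x_1\in G$. Since $u_i\ge0$ and $\nabla u_i(x_1)\ne0$, we have $u_i(x_1)>0$. Near $x_1$ the right-hand side of the $i$-th equation has H\"older continuous first derivatives, because $\beta>1$. So $u_i$ is $C^3$ there. Put $T:=\sum_{j\ne k}(u_ku_j)^{\beta-1}$, and note that $(u_iu_j)^{\beta-1}\le T$ on $G$ for all $j\ne i$.

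We use Bochner's formula and Kato's inequality at $x_1$. When we differentiate \eqref{eq:gen}, the derivative of the factor $u_i^{\beta-1}$ gives a nonnegative contribution, which we discard. Thus
\[
\Delta|\nabla u_i|\ge\frac{\langle\nabla\Delta u_i,\nabla u_i\rangle}{|\nabla u_i|}-CL
\ge-\beta\Lambda\sum_{j\ne i}(u_iu_j)^{\beta-1}|\nabla u_j|-C(L+1)\ge-\beta\ell\Lambda LT-C(L+1).
\]
The equations for the small components give $\Delta z\ge\Lambda u_kT-Cz\ge\Lambda t\eps T-Cz$. Hence
\[
\frac{\beta\ell L}{t\eps}\,\Delta z\ge\beta\ell\Lambda LT-CL .
\]
Finally, $\Delta u_i^2\ge2|\nabla u_i|^2-C\ge\frac12L^2-C$ at $x_1$. In the sum the terms containing $\Lambda$ cancel, and we obtain
\[
0\ge\Delta\Psi(x_1)\ge\tfrac12L^2-C(L+1).
\]
So $L\le C$.
\end{proof}

\section{Regularity of the free boundary}

\begin{theorem}\label{thm:fb}
Let $P\in L^\infty(M)$. Let $u=(u_1,\dots,u_\ell)\not\equiv0$ be Lipschitz, with $u_i\ge0$ and $u_iu_j=0$ for $i\ne j$, and suppose that \eqref{eq:ext} and \eqref{eq:dom} hold. Then $\Gamma:=\{u=0\}$ has empty interior and is a disjoint union $\mathscr R\cup\mathscr S$ with the following properties.
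\begin{itemize}
\item[$(a)$] Near each $p\in\mathscr R$ all components but two, $u_i$ and $u_j$, vanish. The function $w:=u_i-u_j$ solves $-\Delta w=Pw$ there, and $\nabla w(p)\ne0$.
\item[$(b)$] $\mathscr S$ is closed and has Hausdorff dimension at most $m-2$. If $p\in\mathscr S$, then $\nabla u(x)\to0$ as $x\to p$ in $M\smallsetminus\Gamma$.
\end{itemize}
\end{theorem}

\subsection{The frequency function}

We follow Almgren's method, as in \cite{gl,gs}. Fix $r_0>0$ small. For $p\in M$ and $0<r\le r_0$ define
\[
H(p,r):=r^{1-m}\int_{\partial B_r(p)}|u|^2,\qquad D(p,r):=r^{2-m}\int_{B_r(p)}\big(|\nabla u|^2-P|u|^2\big),\qquad N:=\frac DH .
\]
The functions $H$ and $D$ are continuous in $(p,r)$ and locally Lipschitz in $r$. Primes denote derivatives in $r$. All constants are independent of $p$ and $r$.

\begin{lemma}\label{lem:freq}
The function $H$ is positive, $N$ is bounded, and for a.e. $r$
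\begin{gather}
(\log H)'=\frac{2N}r+O(r),\label{eq:H}\\
\big(e^{Cr^2}(N+1)\big)'\ge\frac2{r^mH}\int_{\partial B_r(p)}|r\partial_ru-Nu|^2 .\label{eq:N}
\end{gather}
Moreover, $H(p,r)$ is comparable to $r^{-m}\int_{B_r(p)}|u|^2$.
\end{lemma}

\begin{proof}
Let $\varrho:=d(p,\cdot)$ and $X:=\varrho\nabla\varrho$, so that $\nabla X=\mathrm{Id}+O(\varrho^2)$. The divergence theorem applied to $|u|^2X$ gives
\[
r^{-m}\int_{B_r}|u|^2\le C\Big(H+r^{2-m}\int_{B_r}|\nabla u|^2\Big).
\]
For small $r_0$ it follows that
\begin{equation}\label{eq:poinc}
H+r^{-m}\int_{B_r}|u|^2+r^{2-m}\int_{B_r}|\nabla u|^2\le C(D+H).
\end{equation}

By \eqref{eq:ext}, $-\Delta u_i=Pu_i$ in $\{u_i>0\}$. Test this with $(u_i-t)^+\chi(\varrho)$, let $t\to0$, and then let $\chi$ tend to $1_{[0,r]}$. For a.e. $r$ we obtain
\begin{equation}\label{eq:D}
D=r^{2-m}\int_{\partial B_r}u\cdot\partial_ru,\qquad\text{and hence}\qquad H'=\frac{2D}r+O(r)H .
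\end{equation}
In the same way, \eqref{eq:dom} for the field $\chi(\varrho)X$ gives
\[
\int_{\partial B_r}|\nabla u|^2=2\int_{\partial B_r}|\partial_ru|^2+\frac{m-2}r\int_{B_r}|\nabla u|^2+O\Big(\int_{B_r}\big(r|\nabla u|^2+|u||\nabla u|\big)\Big).
\]
With \eqref{eq:poinc}, this yields $D'=2r^{2-m}\int_{\partial B_r}|\partial_ru|^2+O(r)(D+H)$. Wherever $H>0$, we deduce \eqref{eq:H} and
\[
N'=\frac2{r^mH}\int_{\partial B_r}|r\partial_ru-Nu|^2+O(r)(N+1),
\]
which gives \eqref{eq:N}.

Suppose that $H(p,r_1)>0$. On any interval $(r_*,r_1]$ on which $H>0$, $N$ is bounded by \eqref{eq:N} and \eqref{eq:poinc}. So \eqref{eq:H} prevents $H$ from reaching $0$ at a positive $r_*$, and $H(p,\cdot)>0$ on $(0,r_1]$. Consequently, if $u$ vanishes near $p$, it vanishes on $B_{r_0}(p)$. Since $M$ is connected and $u\not\equiv0$, the set $\Gamma$ has empty interior.

By \eqref{eq:D} and continuity, $|D|\le CH^{1/2}$. If $H(p,r)$ were $0$, then \eqref{eq:poinc} would give $u=0$ on $B_r(p)$. Thus $H>0$.

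Now $N(\cdot,r_0)$ is continuous on $M$, so $N$ is bounded by \eqref{eq:N}. By \eqref{eq:H}, the values $H(p,s)$ with $s\in[r/2,r]$ are comparable. Together with \eqref{eq:poinc}, this proves the last assertion.
\end{proof}

By \eqref{eq:N}, the limit $\gamma(p):=N(p,0^+)$ exists. It is upper semicontinuous, being the infimum over $r$ of the continuous functions $e^{Cr^2}(N(\cdot,r)+1)-1$. By \eqref{eq:H},
\begin{equation}\label{eq:order}
\log H(p,r)/\log r\to2\gamma(p)\qquad\text{as }r\to0 .
\end{equation}
If $p\in\Gamma$, then $H(p,r)\le Cr^2$, so $\gamma(p)\ge1$. Hence $N(p,r)\ge1-Cr^2$, and \eqref{eq:H} gives
\begin{equation}\label{eq:growth}
s^{-2}H(p,s)\le Cr^{-2}H(p,r)\qquad\text{for }p\in\Gamma\text{ and }0<s\le r\le r_0 .
\end{equation}
We define
\[
\mathscr R:=\{p\in\Gamma:\gamma(p)=1\},\qquad\mathscr S:=\{p\in\Gamma:\gamma(p)>1\}.
\]

\begin{lemma}\label{lem:grad}
If $p\in\Gamma$ and $r\le r_0/4$, then $|\nabla u|^2\le Cr^{-2}H(p,r)$ on $B_r(p)\smallsetminus\Gamma$.
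\end{lemma}

\begin{proof}
Let $x\in B_r(p)\smallsetminus\Gamma$, let $q$ be a nearest point of $\Gamma$ to $x$, and put $d:=d(x,q)<r$. In $B_d(x)$ only one component is nonzero, and it solves $-\Delta u_i=Pu_i$. We have $B_d(x)\subset B_{2d}(q)$ and $B_{2r}(q)\subset B_{4r}(p)$. The interior gradient estimate, Lemma \ref{lem:freq} and \eqref{eq:growth} give
\[
|\nabla u(x)|^2\le Cd^{-2}H(q,2d)\le Cr^{-2}H(q,2r)\le Cr^{-2}H(p,4r)\le Cr^{-2}H(p,r).\qedhere
\]
\end{proof}

\subsection{Blow-up}

We identify the tangent spaces near a given point with $\R^m$ by a smooth orthonormal frame.

\begin{lemma}\label{lem:blow}
Let $p_n\to p$ in $\Gamma$ with $\gamma(p_n)\to\gamma(p)$, and let $r_n\to0^+$. A subsequence of
\[
v_n(x):=H(p_n,r_n)^{-1/2}\,u\big(\exp_{p_n}(r_nx)\big)
\]
converges locally uniformly in $\R^m$ to a locally Lipschitz map $v\not\equiv0$. This map is homogeneous of degree $\gamma(p)$, and each $v_i$ is harmonic in $\{v_i>0\}$. If $\gamma(p)=1$, there are $i\ne j$ and $e\in\R^m\smallsetminus\{0\}$ such that $v_i=(e\cdot x)^+$, $v_j=(e\cdot x)^-$, and the other components vanish.
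\end{lemma}

\begin{proof}
We have $v_n(0)=0$. By Lemma \ref{lem:grad} and \eqref{eq:H}, the $v_n$ are equi-Lipschitz on bounded sets. So a subsequence converges locally uniformly and weakly in $H^1_{\rm loc}$, and the limit satisfies $\int_{\mathbb S^{m-1}}|v|^2=1$. The rescaled metrics tend to the Euclidean one and the rescaled potentials tend to $0$. Hence \eqref{eq:ext} shows that $v_i$ is subharmonic and $\hat v_i$ is superharmonic. In particular, $v_i$ is harmonic where it is positive.

For fixed $t,s>0$ and large $n$, \eqref{eq:N} gives
\[
\gamma(p_n)+1\le e^{Ct^2r_n^2}\big(N(p_n,tr_n)+1\big)\le e^{Cs^2}\big(N(p_n,s)+1\big).
\]
Letting $n\to\infty$ and then $s\to0$, we see that $N(p_n,tr_n)\to\gamma(p)$, uniformly for bounded $t$. Integrate \eqref{eq:N} over $(ar_n,br_n)$, with $0<a<b$ fixed. We find that $x\cdot\nabla v_n-\gamma(p)v_n\to0$ in $L^2(\{a<|x|<b\})$. Thus $v$ is homogeneous of degree $\gamma(p)$.

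Let $\gamma(p)=1$. If $v_i$ were the only nonzero component, then $v_i=\hat v_i$ would be harmonic, nonnegative and zero at the origin, which is impossible. So there are two nonzero components $v_i$ and $v_j$. On $\mathbb S^{m-1}$, each of them is an eigenfunction with eigenvalue $m-1$ on its positivity set, so its Rayleigh quotient is $m-1$. Choose $c>0$ such that $v_i-cv_j$ has mean zero on the sphere. This function gives equality in the Poincar\'e inequality of $\mathbb S^{m-1}$, so it is linear, say $e\cdot x$. Therefore $v_i=(e\cdot x)^+$, $cv_j=(e\cdot x)^-$, and all other components vanish. Finally, $v_i-v_j=\hat v_i=-\hat v_j$ is harmonic, so $c=1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fb}}

\begin{proof}[Proof of $(a)$]
Let $p\in\mathscr R$. Since $\gamma\ge1$ on $\Gamma$ and $\gamma$ is upper semicontinuous, Lemma \ref{lem:blow} applies to every sequence $p_n\to p$ in $\Gamma$. Put
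\[
\theta_k(q,r):=\int_{\partial B_r(q)}u_k^2\Big/\int_{\partial B_r(q)}|u|^2 .
\]
By that lemma there is $r_1>0$ with the following property. For $q\in\Gamma\cap B_{r_1}(p)$ and $r\le r_1$, two of the numbers $\theta_k(q,r)$ exceed $\frac38$ and the others are below $\frac18$. By continuity in $r$, the pair of large indices does not depend on $r$. By continuity in $q$ at $r=r_1$, it is the same pair $\{i,j\}$ for all $q\in\Gamma$ near $p$.

Suppose that $x_n\to p$ and $u_k(x_n)>0$ for some $k\notin\{i,j\}$. Let $p_n$ be a nearest point of $\Gamma$ to $x_n$, and let $r_n:=d(x_n,p_n)$. Then $u_i=u_j=0$ on $B_{r_n}(x_n)$. So the blow-up limit along $(p_n,r_n)$ has $v_i=v_j=0$ on a ball. But its nonzero components are $v_i$ and $v_j$, and $v_i+v_j=|e\cdot x|$. This is a contradiction.

Thus only $u_i$ and $u_j$ are present near $p$. There $w=\hat u_i=-\hat u_j$, so \eqref{eq:ext} gives $-\Delta w=Pw$, and $w\in C^{1,\alpha}$. If $\nabla w(p)$ were $0$, we would have $H(p,r)\le Cr^{2+2\alpha}$, contrary to \eqref{eq:order}.
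\end{proof}

\begin{proof}[Proof of $(b)$]
At the points of $\Gamma$ near a point of $\mathscr R$ we have $\nabla w\ne0$, so $\gamma=1$ by \eqref{eq:order}. Hence $\mathscr R$ is open in $\Gamma$ and $\mathscr S$ is closed. If $p\in\mathscr S$, then $H(p,r)=o(r^2)$ by \eqref{eq:order}, and Lemma \ref{lem:grad} shows that $\nabla u\to0$ at $p$.

For the dimension we use Almgren's stratification argument; compare \cite[Section 3.4]{si}. Fix $\eta\in(0,1)$. We claim that each $p\in\mathscr S$ admits $\rho(p)\in(0,r_0)$ such that, for every $r\le\rho(p)$, the set
\[
\{q\in\Gamma\cap B_r(p):\ |\gamma(q)-\gamma(p)|\le\rho(p)\}
\]
lies, in normal coordinates at $p$, within $\eta r$ of some linear subspace of dimension at most $m-2$.

If not, this fails for sequences $r_n\le\rho_n\to0$. Let $v$ be a blow-up limit along $(p,r_n)$, and consider the subspace $T:=\{z\in\R^m:z\cdot\nabla v\equiv0\}$. If $\dim T\ge m-1$, some component of $v$ would equal $c\,(e\cdot x)^{\gamma(p)}$ on a half-space $\{e\cdot x>0\}$, with $c>0$. This function is not harmonic, as $\gamma(p)>1$. So $\dim T\le m-2$.

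Hence there are $q_n\in\Gamma\cap B_{r_n}(p)$ with $\gamma(q_n)\to\gamma(p)$ such that, along a subsequence, $r_n^{-1}\exp_p^{-1}(q_n)\to z\notin T$. The transition maps between the rescaled normal charts at $q_n$ and at $p$ converge to $x\mapsto z+x$. So a blow-up limit along $(q_n,r_n)$ is a positive multiple of $v(z+\cdot)$. By Lemma \ref{lem:blow}, it too is homogeneous of degree $\gamma(p)$. Thus
\[
(x-z)\cdot\nabla v=\gamma(p)v=x\cdot\nabla v,
\]
which means $z\in T$. This contradiction proves the claim.

The set $\mathscr S$ is the countable union of the sets
\[
Y_{k,j}:=\{p\in\mathscr S:\ \rho(p)\ge1/k,\ j\le k\gamma(p)<j+1\},\qquad k,j\in\mathbb N .
\]
Let $p\in Y_{k,j}$ and $r\le1/k$. By the claim, $Y_{k,j}\cap B_r(p)$ is covered by at most $C\eta^{2-m}$ balls of radius $\eta r$ centred in $Y_{k,j}$, with $C$ independent of $\eta$. Iterating, we cover $Y_{k,j}$ by at most $C_k(C\eta^{2-m})^n$ balls of radius $\eta^n/k$, for every $n$. Given $s>m-2$, choose $\eta$ with $C\eta^{s+2-m}<1$. Then every $Y_{k,j}$ has zero $s$-dimensional Hausdorff measure, and so does $\mathscr S$.
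\end{proof}

\end{document}
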